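\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newtheorem*{mainthmA}{Main Theorem A}
\newtheorem*{mainthmB}{Main Theorem B}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}

\title{The negative stepping-up lemma at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
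\keywords{singular cardinals, partition relations, stepping-up lemma,
Milner-Rado paradox, Magidor forcing}
\subjclass[2010]{03E02, 03E35, 03E55}

\begin{document}

\begin{abstract}
  We prove that $\gch$ implies
  $\aleph_{\omega_{\omega+1}+1} \nrightarrow (\aleph_{\omega_{\omega+1}}, (4)_{\aleph_0})^3$,
  answering a question of Erd\H{o}s, Hajnal, and Rado. This relation is an instance of
  their negative stepping-up lemma. We also prove, relative to a supercompact cardinal,
  that the unrestricted form of that lemma can fail.
\end{abstract}

\maketitle

\section{Introduction}

Negative partition relations with exponent larger than two rest largely on a single
device, the \emph{negative stepping-up lemma}. In its unrestricted form, it asserts that
\begin{equation} \tag{SU} \label{su}
  \kappa \nrightarrow (\mu_\xi)^r_{\xi < \gamma} \quad \text{implies} \quad
  2^\kappa \nrightarrow (\mu_\xi + 1)^{r+1}_{\xi < \gamma}
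\end{equation}
whenever $\kappa$ is an infinite cardinal, $2 \leq r < \omega$, $\gamma \geq 2$, and the
$\mu_\xi$ are cardinals greater than $r$. The addition is cardinal addition, so infinite
goals are unchanged. Many cases of (\ref{su}) are classical, among them the following.

\begin{theorem}[Erd\H{o}s-Hajnal-Rado \cite{ehr}; see {\cite[\S 24]{ehmr}}]
  The implication \textup{(\ref{su})} holds if all of the $\mu_\xi$ are finite. It also
  holds if $\mu_0$ and $\mu_1$ are infinite and $\mu_0$ is regular.
\end{theorem}

The classical arguments color tuples of subsets of $\kappa$ according to their first
differences. Regularity provides, for each large set, a single branch from which its
members split off at many levels. A set of singular size may instead be a union of smaller
pieces lying in separate cones. For this reason, the method does not settle the case in
which $r = 2$, one goal is singular, and the remaining goals are finite. Under $\gch$, the
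test case comes from the next theorem.

\begin{theorem}[Erd\H{o}s-Hajnal-Rado \cite{ehr}; see also \cite{ehmr}, \cite{ghs}]
  \label{ehr_thm}
  If $2^{\aleph_\omega} = \aleph_{\omega+1}$, then
  $\aleph_{\omega+1} \nrightarrow (\aleph_{\omega+1}, (3)_{\aleph_0})^2$.
\end{theorem}

Under the same hypothesis, every singular cardinal $\kappa$ of cofinality
$\aleph_{\omega+1}$ satisfies
\begin{equation} \label{pairs}
  \kappa \nrightarrow (\kappa, (3)_{\aleph_0})^2.
\end{equation}
To see this, divide $\kappa$ into $\aleph_{\omega+1}$ pieces of size less than $\kappa$,
give color $0$ to pairs inside a piece, and color the other pairs by applying Theorem
\ref{ehr_thm} to the indices of their pieces. The least such $\kappa$ is
$\aleph_{\omega_{\omega+1}}$, and Erd\H{o}s, Hajnal, and Rado asked whether, under $\gch$,
relation (\ref{pairs}) can be stepped up at this cardinal. This question, and the question
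of whether (\ref{su}) is provable in general, appear in the Erd\H{o}s-Hajnal problem list
\cite{eh}; see also \cite[\S\S 24--25]{ehmr} and \cite[\S 2.3]{hajnal_larson}. We answer the
first question positively and the second negatively.

\begin{maincor} \leavevmode
  \begin{enumerate}
    \item $\gch$ implies
    $\aleph_{\omega_{\omega+1}+1} \nrightarrow (\aleph_{\omega_{\omega+1}}, (4)_{\aleph_0})^3$.
    \item Relative to the consistency of a supercompact cardinal, it is consistent that
    there is a strong limit cardinal $\kappa$ of cofinality $\aleph_{\omega+1}$ such that
    \[
      \kappa \nrightarrow (\kappa, (3)_{\aleph_0})^2 \quad \text{and yet} \quad
      2^\kappa \rightarrow (\kappa, (n)_{\aleph_0})^3 \text{ for all } n < \omega.
    \]
    In particular, \textup{(\ref{su})} consistently fails.
  \end{enumerate}
\end{maincor}

Our arguments loosely resemble the way in which Lambie-Hanson \cite{lh} treats objects of singular
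size $\kappa$ in his Galvin-Hajnal theorem for cardinal characteristics. There, such an
object is replaced by local witnesses along a sequence
$\langle \kappa_i \mid i < \cf(\kappa) \rangle$. The data describing the witnesses are
stabilized until a small family chosen in advance can catch them, and the witnesses are
then glued together. Here, for
clause (1), we show that a homogeneous set of size $\kappa$ leaves a trace consisting of
$\aleph_\omega$ intervals of $\cf(\kappa)$, and we defeat all possible traces in advance.
For clause (2), we stabilize the sequence of local colors attached to a pair of points, and
then glue local homogeneous sets.

Several ingredients come from earlier work. Proposition \ref{tile_prop} is a variant
of the Milner-Rado paradox \cite{milner_rado}, and the bookkeeping in Lemma
\ref{interval_lemma} follows the proof of Theorem \ref{ehr_thm}. The use of indiscernible
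names for Cohen subsets of a large cardinal comes from Shelah's version of the
Halpern-L\"{a}uchli theorem \cite{shelah_288} (see also \cite{dlm}), which builds on an
argument of Harrington. Dobrinen and Shelah \cite{dobrinen_shelah} obtained such theorems at
singular cardinals of countable cofinality. That $2^\kappa > \kappa^+$ can yield positive
partition relations at a singular strong limit $\kappa$ was shown by Shelah
\cite{shelah_586} for polarized relations.

Section \ref{interval_section} contains a combinatorial lemma about $\aleph_{\omega+1}$.
We use it in Section \ref{negative_section} to prove Main Theorem A, which gives clause (1).
Section \ref{framework_section} develops a framework for duplicating points in Cohen
extensions. We combine it with Magidor forcing in Section \ref{positive_section} to prove
Main Theorem B, which gives clause (2). Section \ref{question_section} lists some questions
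that we leave open.

\subsection{Notation and conventions}
The relation $\lambda \rightarrow (\mu_\xi)^r_{\xi < \gamma}$ says that, for every
$c:[\lambda]^r \rightarrow \gamma$, there are $\xi < \gamma$ and
$X \in [\lambda]^{\mu_\xi}$ such that $X$ is \emph{$\xi$-homogeneous}, i.e., $c$ is constant
on $[X]^r$ with value $\xi$. We write $\lambda \rightarrow (\kappa, (n)_\gamma)^r$ when the
goal of color $0$ is $\kappa$ and there are $\gamma$ further colors, each with goal $n$.
Finite sets of ordinals are identified with their increasing enumerations. By the
\emph{Erd\H{o}s-Rado theorem} we mean the relation
$\beth_n(\mu)^+ \rightarrow (\mu^+)^{n+1}_\mu$ for infinite $\mu$ and finite $n$.

\section{Order types and intervals} \label{interval_section}

In this section and the next, $\theta$ denotes $\aleph_{\omega+1}$. An \emph{interval} is a
set of the form $[s,b]$ with $s \leq b < \theta$. For each $\zeta < \theta$, fix a
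$\subseteq$-increasing sequence $\langle a_n(\zeta) \mid n < \omega \rangle$ with union
$\zeta$ such that $|a_n(\zeta)| \leq \aleph_n$.

\begin{definition}
  Let $M$ be the closure of $\{1\} \cup \{\omega_k \mid k < \omega\}$ under ordinal
  multiplication. A \emph{tile} is a set of ordinals whose order type is in $M$.
\end{definition}

The set $M$ is countable, so order types of tiles can be used as colors.

\begin{proposition} \label{tile_prop}
  Every set of ordinals of order type less than $\theta$ is the union of a countable
  (possibly empty) family of tiles.
\end{proposition}

\begin{proof}
  It suffices to treat ordinals $\alpha < \theta$, which we do by induction. The zero and
  successor cases are immediate, since singletons are tiles. Suppose that
  $\cf(\alpha) = \omega_k$, and divide $\alpha$ into consecutive bounded convex pieces
  $\langle J_\xi \mid \xi < \omega_k \rangle$. By the induction hypothesis, we can write
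  \[
    J_\xi = \bigcup \{T(\xi, w, \ell) \mid w \in M, ~ \ell < \omega\},
  \]
  where $T(\xi, w, \ell)$ is empty or has order type $w$.

  Fix $w$ and $\ell$, and let $S = \{\xi < \omega_k \mid T(\xi,w,\ell) \neq \emptyset\}$.
  Either $\otp(S) = \omega_k$ or $\otp(S) < \alpha$, so in both cases $S$ is a countable
  union of tiles. For each tile $S' \subseteq S$, the set
  $\bigcup_{\xi \in S'} T(\xi,w,\ell)$ has order type $w \cdot \otp(S') \in M$. Letting $w$
  and $\ell$ vary, we obtain countably many tiles with union $\alpha$.
\end{proof}

The next lemma is the main ingredient of the negative relation. Its point is that an
\emph{entire} interval is covered in clause (2).

\begin{lemma} \label{interval_lemma}
  Suppose that $2^{\aleph_\omega} = \theta$. There are sets
  $E_{n,w}(\zeta) \subseteq \theta$, for $n < \omega$, $w \in M$, and $\zeta < \theta$,
  with the following properties.
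  \begin{enumerate}
    \item If $\zeta' \in a_n(\zeta)$, then $E_{n,w}(\zeta') \cap E_{n,w}(\zeta) = \emptyset$.
    \item If $\mc I$ is a family of $\aleph_\omega$ pairwise disjoint intervals, then there
    is $\tau < \theta$ such that, for every $\zeta \in (\tau, \theta)$ and all sufficiently
    large $n < \omega$, some member of $\mc I$ is a subset of
    $\bigcup_{w \in M} E_{n,w}(\zeta)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\theta^{\aleph_\omega} = \theta$, we can list the families in (2) as
  $\langle \mc I_\tau \mid \tau < \theta \rangle$. Fix $n < \omega$. By recursion on
  $\zeta < \theta$, we define a family $\mc T(\zeta)$ of at most $\aleph_n$ tiles contained
  in $\theta$, together with the sets $E_{n,w}(\zeta)$.

  At stage $\zeta$, let $\mc O = \bigcup \{\mc T(\zeta') \mid \zeta' \in a_n(\zeta)\}$, so
  $|\mc O| \leq \aleph_n$. For each $\tau \in a_n(\zeta)$, choose $I_\tau \in \mc I_\tau$
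  disjoint from $\{\sup(T) \mid T \in \mc O\}$. If $T \in \mc O$ meets $I_\tau$, then $T$
  has an element above $I_\tau$. Hence
  \begin{equation} \label{drop}
    \otp(T \cap I_\tau) < \otp(T) \quad \text{for all } T \in \mc O
    \text{ and } \tau \in a_n(\zeta).
  \end{equation}
  Using Proposition \ref{tile_prop}, write each of the sets $I_\tau$ and $T \cap I_\tau$,
  for $\tau \in a_n(\zeta)$ and $T \in \mc O$, as a countable union of tiles. Let
  $\mc T(\zeta)$ consist of all of these tiles, and put
  \[
    E_{n,w}(\zeta) = \bigcup \{T \in \mc T(\zeta) \mid \otp(T) = w\} \setminus
    \bigcup \{T \in \mc O \mid \otp(T) = w\}.
  \]
  Clause (1) is immediate.

  For clause (2), note that if $\tau < \zeta$, then $\tau \in a_n(\zeta)$ for all large $n$.
  It thus suffices to show that $I_\tau \subseteq \bigcup_{w \in M} E_{n,w}(\zeta)$ at the
  stage just described. Given $t \in I_\tau$, let $w$ be the least order type of a member of
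  $\mc T(\zeta)$ containing $t$. If $t$ belonged to some $T \in \mc O$ of order type $w$,
  then, by (\ref{drop}), one of the tiles making up $T \cap I_\tau$ would contradict the
  minimality of $w$. So $t \in E_{n,w}(\zeta)$.
\end{proof}

\section{The negative relation} \label{negative_section}

\begin{mainthmA}
  Suppose that $2^{\aleph_\omega} = \aleph_{\omega+1}$ and $\kappa$ is a strong limit
  cardinal of cofinality $\aleph_{\omega+1}$. Then
  $\kappa^+ \nrightarrow (\kappa, (4)_{\aleph_0})^3$.
\end{mainthmA}

\begin{proof}
  Let $\langle \kappa_i \mid i < \theta \rangle$ be an increasing sequence of cardinals
  cofinal in $\kappa$, with $\kappa_0 > \theta$. Fix distinct sets $r_x \subseteq \kappa$
  for $x < \kappa^+$ and injections $e_y : y \rightarrow \kappa$ for $y < \kappa^+$. For
  $x < y < \kappa^+$, let
  \begin{align*}
    \Delta(x,y) = \Delta(y,x) &= \min\{i < \theta \mid r_x \cap \kappa_i \neq r_y \cap \kappa_i\}, \\
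    d(x,y) &= \min\{i < \theta \mid e_y(x) < \kappa_i\}.
  \end{align*}
  For all $y < \kappa^+$ and $i < \theta$, we then have
  \begin{equation} \label{small_fibers}
    |\{x < y \mid d(x,y) \leq i\}| \leq \kappa_i.
  \end{equation}
  Let $g:[\theta]^2 \rightarrow \omega$ witness Theorem \ref{ehr_thm}. We regard $g$ as a
  symmetric function with $g(i,i) = 0$. Let the sets $E_{n,w}(\zeta)$ be given by Lemma
  \ref{interval_lemma}.

  For $0 < k < \omega$, $n < \omega$, and $w \in M$, define sets of triples $x < y < z$
  from $\kappa^+$ as follows:
  \begin{itemize}
    \item $(x,y,z) \in P_k$ iff $g(\Delta(x,z), \Delta(y,z)) = k$;
    \item $(x,y,z) \in Q_k$ iff $g(d(x,y), d(x,z)) = k$;
    \item $(x,y,z) \in R_{n,w}$ iff, letting $\zeta = \Delta(y,z)$, we have
    \[
      \Delta(x,y) \in a_n(\zeta) \quad \text{and} \quad d(x,y) = d(x,z) \in E_{n,w}(\zeta).
    \]
  \end{itemize}
  None of these sets contains all triples from a set $x < y < z < v$. For $P_k$, the
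  ordinals $\Delta(x,v)$, $\Delta(y,v)$, $\Delta(z,v)$ would form a triangle of $g$-color
  $k$. For $Q_k$, the ordinals $d(x,y)$, $d(x,z)$, $d(x,v)$ would do so. For $R_{n,w}$, let
  $\zeta' = \Delta(y,z)$ and $\zeta = \Delta(z,v)$. The triples $(x,y,z)$ and $(x,z,v)$ give
  $d(x,z) \in E_{n,w}(\zeta') \cap E_{n,w}(\zeta)$, while $(y,z,v)$ gives
  $\zeta' \in a_n(\zeta)$. This contradicts Lemma \ref{interval_lemma}(1).

  Index these countably many sets by the positive integers. Color a triple with the least
  index of a set containing it, or with $0$ if there is none. It remains to rule out a
  $0$-homogeneous set $X$ of order type $\kappa$, so suppose that $X$ is one.

  \textbf{Step 1: There are $X_0, X_1 \in [X]^\kappa$ and $\delta < \theta$ such that
  $\Delta(x,y) = \delta$ for all $x \in X_0$ and $y \in X_1$.}
  For $x,y \in X$, write $x \equiv_i y$ if $r_x \cap \kappa_i = r_y \cap \kappa_i$. As
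  $\kappa$ is strong limit, $\equiv_i$ has fewer than $\kappa$ classes. Call a class
  \emph{dominant} if its complement in $X$ has size less than $\kappa$.

  Suppose that every $\equiv_i$ has a dominant class $C_i$. These classes decrease with
  $i$, and their intersection has at most one element. For every other $x \in X$, let
  $\delta_x$ be the least $i$ with $x \notin C_i$. The ordinals $\delta_x$ are unbounded in
  $\theta$, and $\Delta(x,z) = \delta_x$ for all $z \in C_{\delta_x}$. Given two such points
  $x < y$, choose $z > y$ in $C_{\delta_x} \cap C_{\delta_y}$. Since $(x,y,z)$ is in no
  $P_k$, we have $g(\delta_x, \delta_y) = 0$. This contradicts the choice of $g$.

  So there is a least $\delta$ for which $\equiv_\delta$ has no dominant class. Let
  $C = X \cap \bigcap_{i < \delta} C_i$. Then $|X \setminus C| < \kappa$, and
  $\Delta(x,y) = \delta$ whenever $x,y \in C$ and $x \not\equiv_\delta y$. If some
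  $\equiv_\delta$-class meets $C$ in a set of size $\kappa$, let $X_0$ be that set and let
  $X_1 = C \setminus X_0$. Otherwise, the sizes of the classes of $\equiv_\delta$ on $C$ are
  unbounded in $\kappa$. We can then divide these classes into two groups whose unions,
  $X_0$ and $X_1$, both have size $\kappa$.

  \textbf{Step 2: The trace of $X$ on $\theta$.}
  For $x \in X$, the set $\{d(x,y) \mid y \in X, ~ y > x\}$ is $0$-homogeneous for $g$,
  since no triple from $X$ is in any $Q_k$. It therefore has an upper bound $b(x) < \theta$.

  We choose $s_\xi$, $A_\xi$, and $b_\xi$ by recursion on $\xi < \aleph_\omega$. Let
  $s_\xi < \theta$ be greater than $b_\eta$ for all $\eta < \xi$. Among the first
  $\kappa_{s_\xi}^+$ elements of $X_0$, choose a set $A_\xi$ of size $\kappa_{s_\xi}^+$ on
  which $b$ is constant, and let $b_\xi$ be its value. By (\ref{small_fibers}),
  \begin{equation} \label{hit}
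    \text{for every } y \in X \text{ above } A_\xi \text{ there is } x \in A_\xi
    \text{ with } s_\xi < d(x,y) \leq b_\xi.
  \end{equation}
  In particular $s_\xi < b_\xi$, and the intervals $[s_\xi, b_\xi]$ are pairwise disjoint.
  Let $\tau$ be given for this family by Lemma \ref{interval_lemma}(2). We may assume that
  $\tau \geq \delta$.

  \textbf{Step 3: A triple of nonzero color.}
  The set $A = \bigcup_{\xi < \aleph_\omega} A_\xi$ is bounded in $X$, because
  $\cf(\kappa) > \aleph_\omega$. Since $2^{\kappa_\tau} \cdot \theta^{|A|} < \kappa$, there
  are $y < z$ in $X_1$, both above $A$, such that $y \equiv_\tau z$ and $d(x,y) = d(x,z)$
  for all $x \in A$. Let $\zeta = \Delta(y,z)$, so $\zeta > \tau$. Choose $n$ and $\xi$ such
  that
  \[
    \delta \in a_n(\zeta) \quad \text{and} \quad
    [s_\xi, b_\xi] \subseteq \bigcup_{w \in M} E_{n,w}(\zeta).
  \]
  By (\ref{hit}), there are $x \in A_\xi$ and $w \in M$ with $d(x,y) \in E_{n,w}(\zeta)$.
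  As $\Delta(x,y) = \delta$, we have $(x,y,z) \in R_{n,w}$, a contradiction.
\end{proof}

Clause (1) of the Main Corollary is the case $\kappa = \aleph_{\omega_{\omega+1}}$.

\section{The general framework} \label{framework_section}

The preceding proof used the function $d$, which is available on $\kappa^+$ but on no larger
cardinal. We now work toward a model in which $2^\kappa$ admits no substitute for it.
Throughout this section, we assume the following:
\begin{itemize}
  \item in $V$, $\kappa$ is inaccessible and $\lambda > \kappa$ is a cardinal;
  \item $\bb P$ is the poset of partial functions from $\lambda$ to $2$ of size less than
  $\kappa$, and $G:\lambda \rightarrow 2$ is $\bb P$-generic over $V$;
  \item $\kappa$ is supercompact in $V[G]$.
\end{itemize}
We work in $V[G]$, but the expressions $2^\kappa$ and $\beth_n(\mu)$ in this section are
computed in $V$. A set is \emph{small} if it has size less than $\kappa$. Recall that
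$\bb P$ is $\kappa^+$-c.c.\ and that every small subset of $V$ in $V[G]$ belongs to $V$.

\begin{definition}
  A \emph{frame} is a pair $(Y, \mc H) \in V$ such that $Y \subseteq \lambda$ is infinite
  and $\mc H$ is a set of at most $\kappa$ injective functions
  $h:[Y]^{n_h} \rightarrow \lambda$, where $0 \leq n_h \leq 3$, with pairwise disjoint
  ranges. A frame $(Y', \mc H')$ \emph{refines} $(Y, \mc H)$ if $Y' \subseteq Y$ and
  $\mc H'$ contains the restriction of each member of $\mc H$. We then identify functions
  with their restrictions and write $\mc H \subseteq \mc H'$.
\end{definition}

\begin{definition}
  Let $(Y, \mc H)$ be a frame, $1 \leq n \leq 3$, and $F:[Y]^n \rightarrow \mc P(\kappa)$.
  For $u \in [Y]^n$ and $\beta < \kappa$, a set $\mc A \subseteq \mc H$ \emph{determines}
  $F(u) \cap \beta$ if $F(\sigma[u]) \cap \beta = F(u) \cap \beta$ for every increasing
  $\sigma: u \rightarrow Y$ such that
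  \[
    G(h(\sigma[v])) = G(h(v)) \quad \text{for all } h \in \mc A \text{ and } v \in [u]^{n_h}.
  \]
  We call $F$ \emph{continuous} if each $F(u) \cap \beta$ is determined by a small set.
\end{definition}

Continuity is preserved by passing to a refinement. The proof of the next lemma follows
that of the canonical Ramsey theorem \cite{erdos_rado}.

\begin{lemma} \label{continuity_lemma}
  Suppose that $(Y, \mc H)$ is a frame, $\mu \geq 2^\kappa$, $|Y| \geq \beth_5(\mu)^+$,
  $1 \leq n \leq 3$, and $F:[Y]^n \rightarrow \mc P(\kappa)$. Then $F$ is continuous in some
  refinement $(Y', \mc H')$ with $\otp(Y') = \mu^+$.
\end{lemma}

\begin{proof}
  Fix a name for $F$ and work in $V$. For $u \in [Y]^n$, choose a nice name for $F(u)$ and
  an injective sequence $\langle s_\iota(u) \mid \iota < \kappa \rangle$ in $\lambda$ that
  lists all coordinates occurring in this name. Replacing each $s_\iota(u)$ by $\iota$ gives
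  a nice name $\tau_u$ in the forcing that adds one Cohen subset of $\kappa$. There are only
  $2^\kappa$ such names.

  Let $\mc S = \mc H \cup \{s_\iota \mid \iota < \kappa\}$. By the Erd\H{o}s-Rado theorem
  for $6$-tuples, there is $Y^* \subseteq Y$ of order type $\mu^+$ such that, for tuples
  from $Y^*$,
  \begin{itemize}
    \item $\tau_u$ has a constant value $\tau$;
    \item for $s,t \in \mc S$, the truth of $s(u) = t(u')$ depends only on $s$, $t$, and the
    isomorphism type of $(u \cup u', <, u, u')$.
  \end{itemize}
  Let $Y'$ consist of the elements whose position in $Y^*$ is a nonzero limit ordinal.

  Fix $s \in \mc S$. Changing only the $k^{\mathrm{th}}$ entry of an increasing tuple from
  $Y^*$ either always or never changes the value of $s$. In the first case, call $k$
  \emph{essential}. Two tuples that agree at the essential positions have the same value,
  since both can be moved to their coordinatewise maximum one entry at a time, starting from
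  the top. If there are $m$ essential positions, define $\bar s$ on $[Y']^m$ by
  $\bar s(v) = s(u)$, where $u$ has $v$ at the essential positions and elements of
  $Y^* \setminus Y'$ elsewhere. For $h \in \mc H$ all positions are essential, so $\bar h$
  is the restriction of $h$.

  Suppose that $\bar s(v) = \bar t(v')$, and let $u$ and $u'$ be corresponding tuples. If
  $y \in v \setminus v'$, then $y \notin u'$. Replacing $y$ by a slightly smaller element of
  $Y^*$ then preserves the equation $s(u) = t(u')$, although $y$ is at an essential
  position. This is impossible, so by symmetry $v = v'$. Moreover, the configuration
  $(u,u')$ can be reproduced around any other member of $[Y']^{|v|}$, so $\bar s = \bar t$.
  Thus $\mc H' = \{\bar s \mid s \in \mc S\}$ yields a refinement $(Y', \mc H')$.

  In $V[G]$, for $u \in [Y']^n$, the set $F(u)$ is the value of $\tau$ under the generic
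  function $\iota \mapsto G(s_\iota(u))$. Given $\beta < \kappa$, the restriction of this
  function to some $\delta < \kappa$ decides $\tau \cap \beta$. Then
  $\{\bar s_\iota \mid \iota < \delta\}$ determines $F(u) \cap \beta$.
\end{proof}

\begin{definition}
  Let $(Y, \mc H)$ be a frame, let $a \subseteq Y$ be small, and let $y \in a$. The
  \emph{gap} of $(a,y)$ is the set of elements of $Y \cap y$ above every element of
  $a \cap y$. A \emph{block} for $(a,y)$ is a small subset $B$ of the gap. We write
  $a_B = (a \setminus \{y\}) \cup B$, and we let $\pi: a_B \rightarrow a$ send all of $B$ to
  $y$ and fix the other points. For $\mc A \subseteq \mc H$, the block $B$ is an
  \emph{$\mc A$-copy} if
  \[
    G(h(v \cup \{b\})) = G(h(v \cup \{y\}))
  \]
  whenever $h \in \mc A$, $b \in B$, $v \subseteq a \setminus \{y\}$, and $|v| + 1 = n_h$.
\end{definition}

By genericity, a block can be imitated inside any large ground model subset of its gap.

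\begin{lemma} \label{transfer_lemma}
  Suppose that
  \begin{enumerate}
    \item $(Y', \mc H')$ refines $(Y, \mc H)$, and $\mc E$ is a finite set of functions that
    are continuous in $(Y, \mc H)$;
    \item $a \subseteq Y'$ and $\mc A \subseteq \mc H'$ are small, $y \in a$, and
    $\beta < \kappa$;
    \item $B \subseteq Y$ is a block for $(a,y)$ and is an $(\mc A \cap \mc H)$-copy;
    \item $J \in V$ is a subset of $Y'$ contained in the gap of $(a,y)$, and
    $|J| \geq \kappa$.
  \end{enumerate}
  Then there are an $\mc A$-copy $B' \subseteq J$ and an order isomorphism
  $\sigma: a_B \rightarrow a_{B'}$ fixing $a \setminus \{y\}$ pointwise such that
  $F(\sigma[u]) \cap \beta = F(u) \cap \beta$ for all $F \in \mc E$ and all
  $u \subseteq a_B$ in the domain of $F$.
\end{lemma}

\begin{proof}
  Choose a small $\mc A_1 \subseteq \mc H$ that includes $\mc A \cap \mc H$ and determines
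  all of the sets $F(u) \cap \beta$ in question. Given an increasing
  $\sigma: B \rightarrow J$, extend it by the identity to $a_B$, and let $q_\sigma$ be the
  condition that assigns
  \begin{itemize}
    \item the value $G(h(v))$ to the coordinate $h(\sigma[v])$, whenever $h \in \mc A_1$ and
    $v \in [a_B]^{n_h}$ meets $B$;
    \item the value $G(h(\pi[v]))$ to the coordinate $h(\sigma[v])$, whenever
    $h \in \mc A \setminus \mc H$ and $v \in [a_B]^{n_h}$ has exactly one element in $B$.
  \end{itemize}
  These coordinates are distinct, by the definition of a frame. The table of assigned values
  is small and does not depend on $\sigma$, so the map $\sigma \mapsto q_\sigma$ is in $V$.

  For $p \in \bb P$, only a small set of ordinals belong to some $v$ such that
  $h(v) \in \dom(p)$ for some $h \in \mc H'$. If $\sigma[B]$ avoids this set, then
  $q_\sigma$ is compatible with $p$. By genericity, $q_\sigma \subseteq G$ for some
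  $\sigma$, and $B' = \sigma[B]$ is as required.
\end{proof}

We want the behavior of a tuple with several entries in a block to depend only on its image
under $\pi$. To express this, we allow functions to take arguments with repetitions.

\begin{definition}
  Let $(Y, \mc H)$ be a frame. An \emph{extended function} is a map $F$ from the
  nondecreasing $n$-tuples from $Y$ to $\mc P(\kappa)$, for some $1 \leq n \leq 3$. It is
  continuous if its restriction to $[Y]^n$ is. A block $B$ for $(a,y)$ \emph{respects $F$
  below $\beta$} if
  \[
    F(u) \cap \beta = F(\pi(u)) \cap \beta \quad \text{for all } u \in [a_B]^n,
  \]
  where $\pi(u)$ is the $n$-tuple obtained by applying $\pi$ to each entry of $u$.

  A finite set $\mc E$ of continuous extended functions is \emph{realized} in $(Y, \mc H)$
  if the following holds. Whenever $a \subseteq Y$ and $\mc A \subseteq \mc H$ are small,
  $y \in a$, $\beta < \kappa$, and $J \in V$ is a subset of the gap of $(a,y)$ with
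  $|J| \geq \kappa$, there is an $\mc A$-copy $B \subseteq J$ of order type $\beta$ that
  respects every member of $\mc E$ below $\beta$.
\end{definition}

The empty set is realized in $(\lambda, \emptyset)$. By Lemma \ref{transfer_lemma}, a set
that is realized in a frame is realized in every refinement.

\begin{lemma} \label{framework_lemma}
  Suppose that $\mc E$ is realized in $(Y, \mc H)$, $\mu \geq 2^\kappa$,
  $|Y| \geq \beth_5(\mu)^+$, $1 \leq n \leq 3$, and $F:[Y]^n \rightarrow \mc P(\kappa)$.
  Then there are a refinement $(Y', \mc H')$ with $|Y'| = \mu^+$ and an extension of
  $F \restriction [Y']^n$ to nondecreasing tuples such that $\mc E \cup \{F\}$ is realized
  in $(Y', \mc H')$.
\end{lemma}

\begin{proof}
  By Lemma \ref{continuity_lemma}, we may pass to a refinement and assume that $F$ is
  continuous and $\otp(Y) = \mu^+$. Let $Y'$ consist of the elements of $Y$ at positions of
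  the form $\kappa \cdot (\xi + 1)$, and let $\mc H' = \mc H$. If $y$ is at position
  $\kappa \cdot (\xi+1)$, let $J_y$ consist of the elements at positions strictly between
  $\kappa \cdot \xi$ and $\kappa \cdot (\xi + 1)$. Then $J_y$ is contained in the gap of
  $(a,y)$, computed in $Y$, whenever $y \in a \subseteq Y'$.

  Let $D$ be the set of triples $p = (a_p, \mc A_p, \beta_p)$ such that $a_p \subseteq Y'$
  and $\mc A_p \subseteq \mc H$ are small and $\beta_p < \kappa$. Ordered coordinatewise,
  $D$ is $\kappa$-directed. Since $\kappa$ is strongly compact, there is a $\kappa$-complete
  ultrafilter $\mc U$ on $D$ containing $\{q \mid q \geq p\}$ for each $p \in D$.

  For $p \in D$ and $y \in a_p$, choose a block $B = B_{p,y} \subseteq J_y$ for $(a_p,y)$,
  of order type $\beta_p + \omega$, such that
  \begin{itemize}
    \item $B$ is an $\mc A_p$-copy and respects every member of $\mc E$ below $\beta_p$;
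    \item for $u \in [(a_p)_B]^n$, the set $F(u) \cap \beta_p$ depends only on $\pi(u)$.
  \end{itemize}
  To find it, use the fact that $\mc E$ is realized to get a much longer block with the first
  property, and thin it out with the Erd\H{o}s-Rado theorem. This is possible because
  $\kappa$ is inaccessible.

  Let $w$ be a nondecreasing $n$-tuple from $Y'$ with a repeated entry $y$. Since
  $n \leq 3$, $y$ is unique. If $a_p$ contains the entries of $w$, let $F_p(w)$ be the
  common value of $F(u) \cap \beta_p$ for tuples $u$ with $\pi(u) = w$, computed with the
  block $B_{p,y}$. Define
  \[
    F(w) = \{\iota < \kappa \mid \iota \in F_p(w) \text{ for } \mc U\text{-almost all } p\}.
  \]

  Now let $a$, $\mc A$, $y$, $\beta$, and $J$ be given in $(Y', \mc H')$. Enlarging $\mc A$,
  we may assume that it determines $F(u) \cap \beta$ for all $u \in [a]^n$. By
  $\kappa$-completeness, there is $p \geq (a, \mc A, \beta)$ such that
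  $F_p(w) \cap \beta = F(w) \cap \beta$ for every tuple $w$ from $a$ in which $y$ is
  repeated. Let $B$ consist of the first $\beta$ elements of $B_{p,y}$.

  As a block for $(a,y)$, the set $B$ is an $\mc A$-copy and respects $\mc E$ below $\beta$.
  It also respects $F$ below $\beta$. For tuples with one entry in $B$, this follows from
  the choice of $\mc A$, and for tuples with several, it follows from the choice of $p$.
  Lemma \ref{transfer_lemma} now gives a block inside $J$ with the same properties.
\end{proof}

\section{The positive relation} \label{positive_section}

Suppose that $\kappa$ is supercompact in a model $W$ and that $\theta < \kappa$ is regular
and uncountable. Let $\bb M \in W$ be Magidor's forcing for changing the cofinality of
$\kappa$ to $\theta$. It is defined from a Mitchell-increasing sequence
$\langle U_i \mid i < \theta \rangle$ of normal measures on $\kappa$, and we take all points
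of the generic sequence to be above $\theta$. Let $\mc F$ be the normal filter
$\bigcap_{i < \theta} U_i$. We need the following standard properties.

\begin{fact}[Magidor \cite{magidor}; see also {\cite[\S 5]{gitik}}] \label{magidor_fact}
  \leavevmode
  \begin{enumerate}
    \item $\bb M$ preserves cardinals and the value of $2^\kappa$, keeps $\kappa$ strong
    limit, and adds no subsets of $\theta$. It adds an increasing, continuous sequence of
    cardinals $\langle \kappa_i \mid i < \theta \rangle$ that is cofinal in $\kappa$.
    \item If $A \in \mc F$, then $\kappa_i \in A$ for all sufficiently large $i < \theta$.
    \item Below the weakest condition specifying $\kappa_i = \beta$, the forcing is a
    product $\bb M_{i,\beta} \times \bb M^{i,\beta}$ of a lower and an upper part, with
    $|\bb M_{i,\beta}| \leq 2^\beta$. Any $2^\beta$ statements in the forcing language of
    $\bb M^{i,\beta}$ are decided by a single condition $q$ with empty stem. For such $q$,
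    there is $A \in \mc F$ such that $q$ is in the upper generic filter whenever
    $\kappa_i = \beta$ and $\kappa_j \in A$ for all $j > i$.
  \end{enumerate}
\end{fact}

These properties allow the value of a name to be read off from local information at
$\kappa_i$.

\begin{lemma} \label{code_lemma}
  In $W$, there are a function $\beta \mapsto \beta^*$ from $\kappa$ to $\kappa$, with
  $\beta^* \geq \beta$, and $\bb M$-names for maps
  $\ev_i : \mc P(\kappa)^W \rightarrow \mc P(\theta)$, for $i < \theta$, with the following
  properties.
  \begin{enumerate}
    \item It is forced that $\ev_i(s)$ depends only on $s \cap \kappa_i^*$.
    \item For every name $\dot x$ for a subset of $\theta$, there are $s \subseteq \kappa$
    and $A(\dot x) \in \mc F$ such that it is forced that $\ev_i(s) = \dot x$ whenever
    $\{\kappa_j \mid i < j < \theta\} \subseteq A(\dot x)$. We call $s$ a \emph{code} for
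    $\dot x$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Identify $\kappa$ with the set of quadruples $(i, \beta, r, \iota)$ such that
  $i, \iota < \theta$, $\beta$ is a possible value of $\kappa_i$, and
  $r \in \bb M_{i,\beta}$. Choose $\beta^* \geq \beta$ above all quadruples with second entry
  $\beta$. Let $\ev_i(s)$ be the set of $\iota < \theta$ such that
  $(i, \kappa_i, r, \iota) \in s$ for some $r$ in the generic filter on
  $\bb M_{i,\kappa_i}$. Then (1) holds.

  Given $\dot x$, $i$, and $\beta$, choose a condition in $\bb M^{i,\beta}$ with empty stem
  that decides all statements ``$r \Vdash_{\bb M_{i,\beta}} \iota \in \dot x$''. Let
  $A_{i,\beta} \in \mc F$ be the associated set from Fact \ref{magidor_fact}(3), and put
  $(i,\beta,r,\iota)$ in $s$ if the decision is positive. By normality, there is
  $A(\dot x) \in \mc F$ such that $A(\dot x) \setminus (\beta+1) \subseteq A_{i,\beta}$ for
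  all $i$ and $\beta$. Clause (2) follows from the product lemma.
\end{proof}

\begin{mainthmB}
  Suppose that $\gch$ holds, $\kappa$ is supercompact, and $\theta < \kappa$ is regular and
  uncountable. There is a forcing extension with no new subsets of $\theta$ in which
  \begin{enumerate}
    \item $\kappa$ is strong limit, $\cf(\kappa) = \theta$, and $2^\kappa = \kappa^{+17}$;
    \item if $\gamma$ is an infinite cardinal with $2^\gamma < \theta$ and
    $c:[2^\kappa]^3 \rightarrow \gamma$, then either there is a $0$-homogeneous set of size
    $\kappa$, or some nonzero color has homogeneous sets of every finite size.
  \end{enumerate}
\end{mainthmB}

\begin{proof}
  Force first with Laver's preparation \cite{laver}, starting above $\theta$, and call the
  resulting model $V$. In $V$, $\gch$ holds from $\kappa$ on, and $\kappa$ remains
  supercompact after any $\kappa$-directed closed forcing. Let
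  $\lambda = \kappa^{+17} = (\beth_{16}(\kappa)^+)^V$, and let $W = V[G]$ be as in Section
  \ref{framework_section}. Our model is $W[H]$, where $H$ is $\bb M$-generic over $W$.
  Clause (1) follows from Fact \ref{magidor_fact}(1). For clause (2), let $\dot c$ be an
  $\bb M$-name for a function from $[\lambda]^3$ to $\gamma$, with value $c$.

  \textbf{Step 1: Derived colorings.}
  Work in $W$. By fixed codings, we regard colors, pairs of subsets of $\theta$, and
  $\theta$-sequences of subsets of $\theta$ as subsets of $\theta$. Starting from the frame
  $(\lambda, \emptyset)$, we apply Lemma \ref{framework_lemma} three times, taking $\mu$ to
  be $\beth_{11}(\kappa)$, $\beth_6(\kappa)$, and $\beth_1(\kappa)$ in turn, as computed in
  $V$.

  First, let $F_3(u)$ be a code for $\dot c(u)$, and apply the lemma to $F_3$. For distinct
  $x$ and $y$ in the resulting frame and $j < \theta$, let $\dot e_j(x,y)$ name
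  $\ev_j(F_3(w))$, where $w$ is the nondecreasing arrangement of $x,y,y$. This will be the
  color of a triple formed by $x$ and two copies of $y$ made at stage $\kappa_j$. For
  $x < y$, let $\dot e\{x,y\}$ name the sequence
  \[
    \langle (\dot e_j(x,y), \dot e_j(y,x)) \mid j < \theta \rangle.
  \]
  Second, let $F_2(x,y)$ be a code for $\dot e\{x,y\}$, and apply the lemma to $F_2$. For
  $y$ in the new frame, let $\dot f(y)$ name
  $\langle \ev_i(F_2(y,y)) \mid i < \theta \rangle$. Third, let $F_1(y)$ be a code for
  $\dot f(y)$, and apply the lemma to $F_1$. We obtain a frame $(Y, \mc H)$ with
  $|Y| = \kappa^{++}$ in which $\{F_1, F_2, F_3\}$ is realized.

  \textbf{Step 2: A supply of blocks.}
  Let $Y_0 = Y$. Let $Y_{k+1}$ be the set of $y \in Y$ such that, for every small
  $a \subseteq Y \cap y$, at least $\kappa$ elements of $Y_k \cap y$ lie above all elements
  of $a$. These sets are in $V$. Let $y^*$ be the element of $Y$ at position $\kappa^+$. The
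  least element of $Y$ above an increasing $\kappa$-sequence from $Y_k$ is in $Y_{k+1}$. By
  induction, therefore, $Y_k \cap y^*$ is cofinal in $Y \cap y^*$ and $y^* \in Y_k$ for
  every $k < \omega$.

  Still in $W$, define an increasing, continuous sequence
  $\langle Z_\beta \mid \beta < \kappa \rangle$ of small subsets of $Y$, with
  $Z_0 = \{y^*\}$. Given $Z_\beta$, choose, for each $k < \omega$ and
  $y \in Z_\beta \cap Y_{k+1}$, a block
  \[
    B(\beta, y, k) \subseteq Y_k
  \]
  for $(Z_\beta, y)$ that has order type $\beta^*$ and respects $F_1$, $F_2$, and $F_3$
  below $\beta^*$. Let $Z_{\beta+1}$ be the union of $Z_\beta$ and all of these blocks.

  By normality, there is $A \in \mc F$ such that
  $A \setminus (\beta + 1) \subseteq A(\dot x)$ whenever $\dot x$ is one of the names
  $\dot c(u)$, $\dot e\{x,y\}$, $\dot f(y)$ with arguments from $Z_{\beta+1}$.

  \textbf{Step 3: The effect of a block.}
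  From now on, work in $W[H]$, and drop the dots from evaluated names. Fix $i_* < \theta$
  such that $\kappa_{i_*} > \beth_2(\theta)$ and $\kappa_i \in A$ for all $i \geq i_*$. For
  $i \geq i_*$ and arguments from $Z_{\kappa_i + 1}$, Lemma \ref{code_lemma}(2) gives
  \[
    c(u) = \ev_i(F_3(u)), \qquad e\{x,y\} = \ev_i(F_2(\{x,y\})), \qquad
    f(y) = \ev_i(F_1(y)).
  \]
  Let $(\varphi^+(i,j), \varphi^-(i,j))$ be the $j^{\mathrm{th}}$ pair in the sequence
  $f(y^*)(i)$.

  Suppose that $i \geq i_*$, $B = B(\kappa_i, y, k)$, and $f(y) = f(y^*)$. Let $b < b'$ be in
  $B$, let $z \in B$, and let $x, x' \in Z_{\kappa_i} \setminus \{y\}$ be distinct. The block
  $B$ respects $F_1$, $F_2$, and $F_3$ below $\kappa_i^*$, so Lemma \ref{code_lemma}(1)
  yields the following for all $j < \theta$:
  \begin{enumerate}
    \item[(a)] $c\{x, x', z\} = c\{x, x', y\}$;
    \item[(b)] $c\{x, b, b'\} = e_i(x,y)$;
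    \item[(c)] $e_j(x,z) = e_j(x,y)$ and $e_j(z,x) = e_j(y,x)$;
    \item[(d)] $e_j(b,b') = \varphi^+(i,j)$ and $e_j(b',b) = \varphi^-(i,j)$;
    \item[(e)] $f(z) = f(y^*)$.
  \end{enumerate}
  Here (a) and (b) come from $F_3$, (c) comes from $F_2$, and (e) comes from $F_1$. For (d),
  note that $e\{b,b'\} = \ev_i(F_2(y,y)) = f(y)(i)$. By (e), these rules apply to every block
  reached from $y^*$ through finitely many stages $\kappa_i$ with $i \geq i_*$.

  \textbf{Step 4: Finite configurations.}
  Let $m \geq 2$, $i_* \leq i_0 < \dots < i_{m-1} < \theta$, and $\varepsilon \in \{+,-\}$.
  We claim that there are distinct $x_0, \dots, x_m$ such that
  \begin{equation} \label{finite}
    c\{x_p, x_q, x_r\} = \varphi^\varepsilon(i_p, i_q) \quad
    \text{whenever } p < q < r \leq m.
  \end{equation}
  Let $y_0 = y^*$. For $p < m$, given $y_p \in Z_{\kappa_{i_p}} \cap Y_{m-p}$, choose
  distinct $x_p, y_{p+1} \in B(\kappa_{i_p}, y_p, m-p-1)$ such that $x_p < y_{p+1}$ exactly
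  when $\varepsilon$ is $+$. Let $x_m = y_m$. Repeated use of (a) gives
  $c\{x_p, x_q, x_r\} = c\{x_p, x_q, y_{q+1}\}$. By (b), then (c) repeatedly, and then (d),
  \[
    c\{x_p, x_q, y_{q+1}\} = e_{i_q}(x_p, y_q) = e_{i_q}(x_p, y_{p+1})
    = \varphi^\varepsilon(i_p, i_q).
  \]
  This proves (\ref{finite}). In particular, $\varphi^\pm(i,j) \in \gamma$ whenever
  $i_* \leq i < j < \theta$.

  \textbf{Step 5: Gluing.}
  Assume that no nonzero color has homogeneous sets of every finite size. Then every infinite
  $c$-homogeneous set has color $0$. By (\ref{finite}), so does every infinite subset of
  $\theta \setminus i_*$ that is homogeneous for $\varphi^+$ or for $\varphi^-$.

  It follows that, for some $i \geq i_*$, the set
  \[
    S = \{j \in (i, \theta) \mid \varphi^+(i,j) = \varphi^-(i,j) = 0\}
  \]
  is unbounded in $\theta$. Otherwise, we could recursively choose an unbounded subset of
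  $\theta \setminus i_*$ on whose pairs $(\varphi^+, \varphi^-)$ never takes the value
  $(0,0)$. Since $\theta > 2^\gamma$, that set would have an infinite subset homogeneous for
  both functions, which is a contradiction.

  Fix such an $i$. By the Erd\H{o}s-Rado theorem, $B(\kappa_i, y^*, 1)$ contains distinct
  points $y_\xi$, for $\xi < \theta$, that form a $0$-homogeneous set. Choose an increasing
  sequence $\langle j_\xi \mid \xi < \theta \rangle$ from $S$ with
  $\kappa_{j_\xi} > \beth_2(\kappa_\xi)$. By the Erd\H{o}s-Rado theorem again, choose
  $0$-homogeneous sets
  \[
    X_\xi \subseteq B(\kappa_{j_\xi}, y_\xi, 0) \quad \text{with} \quad |X_\xi| = \kappa_\xi.
  \]
  The set $X = \bigcup_{\xi < \theta} X_\xi$ has size $\kappa$. We check that each triple
  from $X$ that is not contained in a single $X_\xi$ has color $0$. Let $\xi < \eta < \zeta$.
  \begin{itemize}
    \item If $x \in X_\xi$, $x' \in X_\eta$, and $x'' \in X_\zeta$, then (a), applied at the
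    indices $j_\zeta$, $j_\eta$, and $j_\xi$ in this order, gives
    $c\{x,x',x''\} = c\{y_\xi, y_\eta, y_\zeta\} = 0$.
    \item If $x \in X_\xi$ and $b,b' \in X_\eta$, then (b) and (c) give
    \[
      c\{x,b,b'\} = e_{j_\eta}(x, y_\eta) = e_{j_\eta}(y_\xi, y_\eta).
    \]
    This is $0$ by (d), since $j_\eta \in S$.
    \item If $b, b' \in X_\xi$ and $x \in X_\eta$, then (a) and (b) give
    \[
      c\{b,b',x\} = c\{b,b',y_\eta\} = e_{j_\xi}(y_\eta, y_\xi).
    \]
    This is $0$ by (d), since $j_\xi \in S$.
  \end{itemize}
  Thus $X$ is $0$-homogeneous.
\end{proof}

To obtain clause (2) of the Main Corollary, recall that $\gch$ can be forced while preserving
a supercompact cardinal, and apply Main Theorem B with $\theta = \aleph_{\omega+1}$. No
subsets of $\theta$ are added, so $2^{\aleph_0} < \theta = 2^{\aleph_\omega}$ in the
extension. Hence (\ref{pairs}) holds there, while
$2^\kappa \rightarrow (\kappa, (n)_{\aleph_0})^3$ for all $n < \omega$.

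\begin{remark}
  A standard coloring shows that the hypothesis $2^\gamma < \theta$ in Main Theorem B is
  optimal. Suppose that $\langle t_i \mid i < \theta \rangle$ are distinct elements of
  ${^\gamma}2$. Well-order $\mc P(\kappa)$ and define $\Delta$ on it as in Section
  \ref{negative_section}. Give $x < y < z$ color $0$ if $\Delta(x,y) = \Delta(y,z)$.
  Otherwise, color it with the first point at which $t_{\Delta(x,y)}$ and $t_{\Delta(y,z)}$
  differ, together with the value of $t_{\Delta(x,y)}$ there. No nonzero color has a
  homogeneous set of size $4$. On a $0$-homogeneous set of order type $\kappa$, the function
  $\Delta$ would be constant, which is impossible as $\kappa$ is strong limit.
\end{remark}

\section{Open questions} \label{question_section}

The proof of Main Theorem A works equally well with $\aleph_\omega$ replaced by any singular
$\nu < \aleph_{\omega_1}$. It does, however, use the countability of $M$, and so it does not
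show that $\gch$ implies every instance of (\ref{su}).

\begin{question}
  Assume $\gch$, and suppose that $\nu$ and $\kappa$ are singular cardinals with
  $\cf(\nu) = \omega$ and $\cf(\kappa) = \nu^+$. Must
  $\kappa^+ \nrightarrow (\kappa, (4)_{\aleph_0})^3$ hold? What if $\nu$ is a limit of
  supercompact cardinals?
\end{question}

The cardinal $\kappa$ in Main Theorem B is a limit of inaccessible cardinals.

\begin{question}
  Is it consistent that $\kappa = \aleph_{\omega_{\omega+1}}$ is strong limit,
  \textup{(\ref{pairs})} holds, and $2^\kappa \rightarrow (\kappa, (4)_{\aleph_0})^3$?
\end{question}

In the model for clause (2) of the Main Corollary, the relation
$\kappa^{+m} \rightarrow (\kappa, (4)_{\aleph_0})^3$ holds for $m = 17$ and, by Main Theorem
A, fails for $m = 1$. We have not tried to optimize the number $17$ or the large cardinal
hypothesis.

\begin{question}
  Can \textup{(\ref{su})} fail at a strong limit cardinal $\kappa$ with
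  $2^\kappa = \kappa^{++}$? What is the consistency strength of the failure of
  \textup{(\ref{su})}?
\end{question}

\end{document}
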